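\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\calE}{\mathcal{E}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title[Exceptional sets for restricted projections in $\R^n$]{Near-optimal exceptional set estimates for \\ restricted families of projections in $\R^{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi_\theta$ be the orthogonal projection to the $m$-dimensional osculating space of a non-degenerate $C^n$ curve in $\R^n$. We prove that if $A\subset\R^n$ is a Borel set and $s\le\min\{m,\Hd A\}$, then the parameters $\theta$ with $\Hd\pi_\theta(A)<s$ form a set of dimension at most $s/m$, and also at most $\max\{0,1+(s-\Hd A)/(n-m)\}$. This strengthens the restricted projection theorem of Gan, Guo and Wang, and the proof uses no decoupling. For $s=\min\{m,\Hd A\}$ and $|n-2m|\le1$, the estimate is optimal up to a factor smaller than $2$, uniformly in the dimension. The examples showing this have much larger exceptional sets than the lattice examples which are extremal in the plane.
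\end{abstract}

\maketitle

\section{Introduction}

How often can a restricted family of projections decrease Hausdorff dimension? For the full family of projections $\pi_e$ to lines in the plane, there are two classical answers, due to Kaufman \cite{Ka} and Falconer \cite{Fa}. If $A\subset\R^2$ is a Borel set and $0\le s\le\min\{1,\Hd A\}$, then
\begin{itemize}
\item[(KF1)] $\Hd\{e\in S^1:\Hd\pi_e(A)<s\}\le s$, and
\item[(KF2)] $\Hd\{e\in S^1:\Hd\pi_e(A)<s\}\le\max\{0,1+s-\Hd A\}$.
\end{itemize}
We extend both estimates to one-parameter families of projections of every rank, in every dimension.

Let $I$ be a compact interval. A $C^n$ curve $\gamma\colon I\to\R^n$ is \emph{non-degenerate} if the vectors $\gamma(\theta),\gamma'(\theta),\dots,\gamma^{(n-1)}(\theta)$ span $\R^n$ for all $\theta\in I$. Fix $1\le m<n$, and let $\pi_\theta$ be the orthogonal projection to
\[
\operatorname{span}\{\gamma(\theta),\gamma'(\theta),\dots,\gamma^{(m-1)}(\theta)\}.
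\]
The projections to planes studied by Orponen and Venieri \cite{OV} are of this form, with $n=3$ and $m=2$.

\begin{thm}\label{main}
Let $\gamma$ be non-degenerate, let $A\subset\R^n$ be a Borel set, and let $0\le s\le\min\{m,\Hd A\}$. Then
\[
\Hd\{\theta\in I:\Hd\pi_\theta(A)<s\}\le\min\left\{\frac sm,\ \max\left\{0,1+\frac{s-\Hd A}{n-m}\right\}\right\}.
\]
\end{thm}

To discuss sharpness, consider the \emph{moment curve} $\gamma(\theta)=(1,\theta,\dots,\theta^{n-1})$, $\theta\in[0,1]$. For $0<a<n$, put
\[
\calE(n,m,a):=\sup_A\ \Hd\{\theta:\Hd\pi_\theta(A)<\min\{a,m\}\},
\]
where the supremum runs over all Borel sets $A\subset\R^n$ with $\Hd A=a$.

\begin{thm}\label{sharp}
If $a\le m$ and $n\ge2m-1$, then
\[
\frac{a}{2m-1}\le\calE(n,m,a)\le\frac am .
\]
If $a\ge m$ and $n\le2m+1$, then
\[
\frac{n-a}{2(n-m)-1}\le\calE(n,m,a)\le\frac{n-a}{n-m}.
\]
\end{thm}

The loss of dimension on a large exceptional set can even be proportional to $n$:

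\begin{thm}\label{drop}
Let $n=2m$, let $\gamma$ be the moment curve, and let $0<t<\tfrac12$. There are compact sets $A\subset\R^{2m}$ and $\Theta\subset[0,1]$ with $\Hd A=m$ and $\Hd\Theta=t$ such that
\[
\Hd\pi_\theta(A)\le\frac{1+\sqrt{2t}}{2}\,m,\qquad\theta\in\Theta.
\]
\end{thm}

\subsection{Previous results}
In $\R^3$, F\"assler and Orponen \cite{FO} conjectured that $\Hd\pi_\theta(A)=\min\{m,\Hd A\}$ for almost every $\theta$. For circles of directions, this was proved in \cite{KOV} for $m=1$, and in \cite{OV} for $m=2$ and $\Hd A\le\tfrac32$.

The full conjecture was settled in three papers, each of which contains one instance of Theorem \ref{main}. For $m=1$, Pramanik, Yang and Zahl \cite{PYZ} obtained the bound $s$, and Gan, Guth and Maldague \cite{GGM} the bound $1+(s-\Hd A)/2$ (see also \cite{H}). For $m=2$, Gan, Guo, Guth, Harris, Maldague and Wang \cite{GGGHMW} obtained the bound $1+s-\Hd A$. The last estimate is trivial at $s=\Hd A$. Theorem \ref{main} shows that if $\Hd A<2$, then the projections to planes preserve dimension outside a set of dimension at most $\tfrac12\Hd A$.

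For smooth curves in $\R^n$, the almost sure identity $\Hd\pi_\theta(A)=\min\{m,\Hd A\}$ is a theorem of Gan, Guo and Wang \cite{GGW}, proved by decoupling. It follows from the first bound in Theorem \ref{main}, whose proof uses no Fourier analysis. For $m=1$ and smooth curves, an estimate of type (KF1) in all dimensions is contained in the work of Zahl \cite{Z}. We do not discuss when $\pi_\theta(A)$ has positive measure; on that question see \cite{GGGHMW,H,JO}. As far as we know, the first bound in Theorem \ref{main} is new for all $m\ge2$, and the second is new for $n\ge4$ and $n-m\ge2$.

In the plane, Ren and Wang \cite{RW} showed that the extremal examples are lattices projected in rational directions, as in the construction of Kaufman and Mattila \cite{KM}. The direct analogue of this construction for the moment curve is the case $T=1$ of Proposition \ref{example} below. For $a\le(m+1)/2$ it gives only $\calE(n,m,a)\ge2a/(m(m+1))$, and in the setting of Theorem \ref{drop} it loses at most $1/(8t)$ dimensions, however large $m$ is. So our results show that the lattice examples are not extremal already for $(n,m)=(5,3)$, and that they predict the wrong order of magnitude in high dimensions.

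\subsection{A few words on the proof}
We measure the concentration of a Frostman measure on $A$ in all boxes whose axes follow the derivatives of $\gamma$. If the side lengths are $\delta^{u_0},\dots,\delta^{u_{n-1}}$, then a typical box has measure $\delta^{F(u)}$, where $F$ is Lipschitz and submodular.

Suppose that several consecutive exponents $u_k$ form an arithmetic progression with difference $\tau$. Then moving $\theta$ by $\delta^\tau$ shears each of these coordinates along the next one. The planar proofs of (KF1)--(KF2) now relate consecutive partial derivatives of $F$. To chain the relations together, we need $F$ to behave like a sum of functions of one variable near such points $u$. These points form a null set, but submodularity gives the required regularity at almost every point of it. Finally, we integrate along a path made of such points. Each of the first $m$ coordinates gains the full dimension of the parameter set, and this is the source of the denominator $m$.

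Several ingredients are borrowed. Submodular branching functions of several variables appear in work of Cohen, Pohoata and Zakharov \cite{CPZ}, and submodularity for anisotropic boxes in work of B\'enard and He \cite{BH}. The reduction to lower dimensions inside anisotropic boxes resembles the proof of decoupling in \cite{GLYZ}. The two planar arguments are Kaufman's $L^2$ argument \cite{Ka} and the high-low method of Guth, Solomon and Wang \cite{GSW}.

\subsection{Why a factor of two?}
In our examples, the parameters are not points but intervals of length $\delta^T$ around rational numbers, with $T$ of order $1/m$. At resolution $\delta$, moving $\theta$ inside such an interval mixes each coordinate with only about $1/T$ others. So the thickening costs little, while it allows far fewer rational numbers to produce a $t$-dimensional parameter set. Optimising $T$ gives the denominator $2m-1$.

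The proof of Theorem \ref{main} counts each of the first $m$ coordinates once, and ignores further interactions between them. We have not been able to close the resulting gap. The exact value of $\calE(n,m,a)$ remains open in general, although Theorem \ref{sharp} determines it when $m=1\ge a$, and when $m=n-1\le a$.

\begin{notation}
We write $X\lesssim Y$ if $X\le CY$, where $C$ may depend on $\gamma$ and on other fixed data, but never on $\delta$. The symbol $o(1)$ refers to the limit $\delta\to0$. Coordinates of $\R^n$ are numbered $0,\dots,n-1$, and $e_0,\dots,e_{n-1}$ is the standard basis. We write $\one=(1,\dots,1)$ and $\cc_m=e_0+\dots+e_{m-1}$. The coordinatewise maximum and minimum of $u,v$ are $u\vee v$ and $u\wedge v$. Throughout, $q:=n-m$.
\end{notation}

\section{Proof of the main theorem}

\subsection{Reductions, boxes, and the main lemma}
We may assume that $I$ has length at most $1$. For $z\in\R^n$, put $\xi_k(\theta,z):=z\cdot\gamma^{(k)}(\theta)$. Non-degeneracy gives
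\[
|z|\sim\max_{k<n}|\xi_k(\theta,z)|\quad\text{and}\quad|\pi_\theta(z)|\sim\max_{k<m}|\xi_k(\theta,z)|.
\]
For $0<\delta<1$ and $u\in\R^n$, define the box
\[
K_\theta(u):=\{z\in\R^n:|\xi_k(\theta,z)|\le\delta^{u_k}\text{ for }0\le k<n\}.
\]
The \emph{gaps} of $u$ are the numbers $g_k(u):=u_k-u_{k+1}$, $0\le k\le n-2$. We call $u$ \emph{$\tau$-admissible} if all its gaps lie in $[0,\tau]$. Conditions on gaps that do not exist are void.

\begin{lemma}\label{geo}
Let $u$ be $\tau$-admissible, and let $|\theta-\theta'|\lesssim\delta^\tau$. Then $K_{\theta'}(u)\subset CK_\theta(u)$ with $C\lesssim1$. Assume further that $0<h\le\tau$, $g_k(u)=\tau$ and $g_{k+1}(u)\le\tau-h$. For $z$ in a fixed dilate of $K_{\theta'}(u)$, write
\[
\varphi=\delta^{-\tau}(\theta-\theta'),\qquad X=\delta^{-u_k}\xi_k(\theta',z),\qquad Y=\delta^{-u_{k+1}}\xi_{k+1}(\theta',z).
\]
Then
\[
\delta^{-u_k}\xi_k(\theta,z)=X+\varphi Y+O(\delta^h)\quad\text{and}\quad\delta^{-u_{k+1}}\xi_{k+1}(\theta,z)=Y+O(\delta^h).
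\]
\end{lemma}

\begin{proof}
For $z$ as above, $|z|\lesssim\delta^{u_{n-1}}$. By Taylor's theorem,
\[
\xi_j(\theta,z)=\sum_{l=j}^{n-1}\frac{(\theta-\theta')^{l-j}}{(l-j)!}\,\xi_l(\theta',z)+O(\delta^{u_{n-1}+(n-j)\tau}).
\]
The $l$th term is $O(\delta^{u_l+(l-j)\tau})=O(\delta^{u_j})$, and the remainder is $O(\delta^{u_j+\tau})$. This gives the inclusion. Under the further assumptions, the terms with $l\ge k+2$ are $O(\delta^{u_j+h})$ for both $j=k$ and $j=k+1$.
\end{proof}

Let $a>0$ and $0<t\le1$. Let $\mu$ and $\nu$ be Borel probability measures on $\R^n$ and $I$, respectively, with
\begin{equation}\label{frost}
\mu(B(x,r))\lesssim r^a\quad\text{and}\quad\nu(B(\theta,r))\lesssim r^t.
\end{equation}
Assume that $\spt\mu$ is so small that $\spt\mu-\spt\mu\subset K_\theta(0)$ for all $\theta$. Define the \emph{multiplicity function}
\[
M_\delta(\theta,x):=\mu(x+K_\theta(\cc_m)).
\]
For $x\in\spt\mu$ and a small constant $c>0$, this is at least the $\pi_\theta\mu$ measure of the ball $B(\pi_\theta(x),c\delta)$.

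\begin{lemma}\label{mainLemma}
Suppose that
\begin{equation}\label{range}
\sigma<\min\{a,mt\}\qquad\text{or}\qquad\sigma<\min\{m,a-q(1-t)\}.
\end{equation}
Then there is $\eta>0$ such that, for all sufficiently small $\delta$,
\[
(\nu\times\mu)(\{(\theta,x):M_\delta(\theta,x)\ge\delta^\sigma\})\le\delta^\eta.
\]
\end{lemma}

\subsection{Estimating the multiplicity function}
This subsection proves Lemma \ref{mainLemma}. Assume that the conclusion fails. Then, along a sequence $\delta\to0$, there are sets $Z=Z_\delta\subset\spt\nu\times\spt\mu$ with
\begin{equation}\label{large}
(\nu\times\mu)(Z)\ge\delta^{o(1)}\qquad\text{and}\qquad M_\delta\ge\delta^\sigma\text{ on }Z.
\end{equation}
We first record the masses of all boxes in a single function.

\begin{lemma}\label{profile}
After passing to a subsequence, and to compact subsets of $Z$ which still satisfy \eqref{large}, there are functions $F\colon\R^n\to\R$ and $b\colon[0,\infty)\to\R$ with the following properties. For every fixed $u\in\R^n$, $\tau\ge0$ and $C>0$,
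\begin{equation}\label{asym}
\mu(x+CK_\theta(u))=\delta^{F(u)+o(1)}\quad\text{and}\quad\nu(B(\theta,C\delta^\tau))=\delta^{b(\tau)+o(1)}
\end{equation}
uniformly for $(\theta,x)\in Z$. Moreover:
\begin{itemize}
\item[(F1)] $0\le F(u+he_k)-F(u)\le h$ for all $u$, $k$ and $h\ge0$;
\item[(F2)] $F(u\vee v)+F(u\wedge v)\le F(u)+F(v)$ for all $u,v$;
\item[(F3)] $F(y\one)\ge ay$ for $y\ge0$, and $F(\cc_m)\le\sigma$;
\item[(F4)] $b$ is non-decreasing and $1$-Lipschitz, $b(0)=0$, and $b(\tau)\ge t\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
In the coordinates $\xi_k(\theta,\cdot)$, partition $\R^n$ into products of dyadic intervals, where the $k$th interval has length in $(\delta^{u_k}/2,\delta^{u_k}]$. Let $P_\theta(u,x)\subset x+K_\theta(u)$ be the cell containing $x$. For all $\theta,u,v$,
\begin{equation}\label{count}
\int\frac{\mu(x+K_\theta(u))}{\mu(P_\theta(v,x))}\,d\mu(x)\le\sum_P\mu(P+K_\theta(u))\lesssim\prod_k\max\{1,\delta^{u_k-v_k}\},
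\end{equation}
where the sum runs over the cells with exponent $v$. The last step bounds the overlap of the sets $P+K_\theta(u)$. The analogous inequality holds for $\nu$ and intervals.

Take $u=0$ in \eqref{count} and use Markov's inequality. For fixed $v$, outside a set of pairs $(\theta,x)$ of measure $O(\delta)$, the numbers $\log_\delta\mu(P_\theta(v,x))$ and $\log_\delta\mu(x+K_\theta(v))$ lie in a bounded interval. The same holds for $\log_\delta\nu(B(\theta,\delta^\tau))$.

Enumerate the rational values of $v$ and $\tau$. For the first $j$ of them, remove these small sets from $Z$, split the rest according to the values of the logarithms up to an error $1/j$, and keep the largest piece. The number of pieces is bounded independently of $\delta$. Let $j\to\infty$ slowly as $\delta\to0$, pass to a diagonal subsequence, and use inner regularity. We obtain \eqref{asym} for rational parameters and $C=1$. We also obtain $\mu(P_\theta(v,x))=\delta^{\widetilde F(v)+o(1)}$ on $Z$, for some $\widetilde F\ge F$.

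Since $Z$ has measure $\delta^{o(1)}$, integrating \eqref{count} with respect to $\nu$ yields
\[
\widetilde F(v)-F(u)\le\sum_k\max\{0,v_k-u_k\}.
\]
This gives $\widetilde F=F$ and (F1). The Lipschitz property of $b$ follows in the same way. Hence $F$ and $b$ extend continuously to real parameters, and \eqref{asym} holds in general by monotonicity. The rest of (F3)--(F4) follows from \eqref{frost} and \eqref{large}.

For (F2), note that $P_\theta(u\vee v,x)=P_\theta(u,x)\cap P_\theta(v,x)$, and that both cells on the right lie in $P_\theta(u\wedge v,x)$. Consequently,
\[
\int\frac{\mu(P_\theta(u,x))\,\mu(P_\theta(v,x))}{\mu(P_\theta(u\vee v,x))\,\mu(P_\theta(u\wedge v,x))}\,d\mu(x)\le\sum_R\sum_{P,P'\subset R}\frac{\mu(P)\mu(P')}{\mu(R)}\le1.
\]
Here $R,P,P'$ run over the cells of positive measure with exponents $u\wedge v$, $u$ and $v$. Integrating in $\theta$ and restricting to $Z$ proves (F2).
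\end{proof}

The next lemma is the only place where the variation of $\theta$ is used. Parts (a) and (b) are local versions of (KF1) and (KF2).

\begin{lemma}\label{planar}
Let $0<\rho<h\le\tau$. Let $v$ be $\tau$-admissible, with $g_k(v)=\tau$ and $g_{k+1}(v)\le\tau-h$. Write $w:=v+he_k$ and $\Delta:=b(\tau+h-\rho)-b(\tau)$.
\begin{itemize}
\item[(a)] If $F(w+\rho e_{k+1})>F(w)$, then $F(w)-F(v)\ge\Delta$.
\item[(b)] If $F(w)-F(w-\rho e_k)<\rho$, then $F(w+he_{k+1})-F(w)\le h-\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Partition $I$ into intervals $J$ of length $\sim\delta^\tau$, and choose $\theta_J\in J$. For each $J$, partition $\R^n$ into the cells $P=P_{\theta_J}(v,\cdot)$. If $J\times P$ meets $Z$, then by \eqref{asym} and Lemma \ref{geo}, fixed dilates of $J$ and $P$ have measures at least $\delta^{b(\tau)+o(1)}$ and $\delta^{F(v)+o(1)}$. These dilates have bounded overlap, so at most $\delta^{-b(\tau)-F(v)-o(1)}$ products meet $Z$. Fix one for which $Z_0:=Z\cap(J\times P)$ has measure at least $\delta^{b(\tau)+F(v)+o(1)}$.

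Let $J_0\subset J$ and $P_0\subset P$ be the projections of $Z_0$, and put
\[
\omega:=\delta^{-b(\tau)}\nu|_{J_0}\quad\text{and}\quad\lambda:=\delta^{-F(v)}\mu|_{P_0}.
\]
Then $(\omega\times\lambda)(Z_0)\ge\delta^{o(1)}$, while $\omega$ and $\lambda$ have total mass at most $\delta^{-o(1)}$.

Fix $x_0\in P$. Define $\varphi(\theta)$, $X(x)$ and $Y(x)$ as in Lemma \ref{geo}, with $u=v$, $\theta'=\theta_J$ and $z=x-x_0$. These functions are bounded on $J$ and $P$. Write
\[
p_\theta:=X+\varphi(\theta)Y,\qquad r:=\delta^h,\qquad H:=F(w)-F(v),
\]
and let $Z_\theta$ be the section of $Z_0$ at $\theta$. We need three facts.
\begin{itemize}
\item[(i)] The parameters $\theta$ for which $\varphi(\theta)$ lies in a given interval of length $\lesssim\delta^{h-\rho}$ have $\omega$ measure at most $\delta^{\Delta-o(1)}$.
\item[(ii)] If $(\theta,x)\in Z_0$ and $h_1,h_2\in[0,h]$ are fixed, then the points $x'$ with $|p_\theta(x')-p_\theta(x)|\lesssim\delta^{h_1}$ and $|Y(x')-Y(x)|\lesssim\delta^{h_2}$ have $\lambda$ measure at most $\delta^{F(v+h_1e_k+h_2e_{k+1})-F(v)-o(1)}$.
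\item[(iii)] For a large constant $C$, every $Cr$-separated subset of $p_\theta(Z_\theta)$ has at most $N:=\delta^{-H-o(1)}$ points.
\end{itemize}
Facts (i) and (ii) follow from \eqref{asym} and Lemma \ref{geo}. For (iii), choose one point $x\in Z_\theta$ above each point of the separated set. By Lemma \ref{geo}, the boxes $x+K_\theta(w)$ are disjoint, and they all lie in a fixed dilate of one box $x+K_\theta(v)$. Now apply \eqref{asym}.

\emph{Proof of} (a). Consider the triples $(\theta,x,x')$ with $x,x'\in Z_\theta$ and $|p_\theta(x)-p_\theta(x')|\le2Cr$. By (iii) and Cauchy--Schwarz, their $\omega\times\lambda\times\lambda$ measure is
\[
\gtrsim N^{-1}\int\lambda(Z_\theta)^2\,d\omega(\theta)\ge\delta^{H+o(1)}.
\]
By (ii), the triples with $|Y(x)-Y(x')|\le\delta^\rho$ have measure at most $\delta^{F(w+\rho e_{k+1})-F(v)-o(1)}$. This is negligible by the hypothesis of (a). For any other pair $x,x'$, the number $\varphi(\theta)$ is confined to an interval of length $\lesssim\delta^{h-\rho}$. By (i), these triples have measure at most $\delta^{\Delta-o(1)}$. Hence $H\ge\Delta$.

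\emph{Proof of} (b). Choose a maximal $Cr$-separated set $E_\theta\subset p_\theta(Z_\theta)$, measurably in $\theta$. Let $\psi\ge0$ be a Schwartz function with $\psi\ge1$ on $[-C,C]$ and with compactly supported Fourier transform. Put
\[
G_\theta(y):=\sum_{e\in E_\theta}\psi((y-e)/r).
\]
Then $\|G_\theta\|_2^2\lesssim Nr$, and
\begin{equation}\label{inc}
\iint G_\theta(p_\theta(x))\,d\lambda(x)\,d\omega(\theta)\ge\delta^{o(1)}.
\end{equation}
Fix $\epsilon>0$ with $\epsilon<\rho-[F(w)-F(w-\rho e_k)]$, and let $R:=\delta^{h-\rho+\epsilon}>r$. Write $G_\theta=G_\theta^{\mathrm{lo}}+G_\theta^{\mathrm{hi}}$, where $G_\theta^{\mathrm{lo}}$ is defined by a smooth frequency cut-off at scale $R^{-1}$ which equals $1$ on $[-R^{-1},R^{-1}]$. For every $L\geq 1$,
\[
|G_\theta^{\mathrm{lo}}(y)|\lesssim_L\frac rR\sum_{e\in E_\theta}\Big(1+\frac{|y-e|}{R}\Big)^{-L}.
\]
Apply (ii) with $h_1=h-\rho$ and $h_2=0$, and take $L$ large to handle the region $|y-e|>\delta^{h-\rho}$. This gives
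\[
\int|G_\theta^{\mathrm{lo}}(p_\theta(x))|\,d\lambda(x)\le\delta^{\rho-\epsilon}N\,\delta^{F(w-\rho e_k)-F(v)-o(1)}.
\]
The right hand side is at most a fixed positive power of $\delta$, by the choice of $\epsilon$. So \eqref{inc} remains true with $G_\theta^{\mathrm{hi}}$ in place of $G_\theta$, in absolute value.

Let $\chi$ be a Schwartz function on $\R^2$ with $\widehat\chi$ supported in the unit disc, and with $|\chi|\ge1$ on the range of $(X,Y)$. Define
\[
G(X,Y):=\int\chi(X,Y)\,G_\theta^{\mathrm{hi}}(X+\varphi(\theta)Y)\,d\omega(\theta).
\]
The Fourier transform of the integrand is supported in the $1$-neighbourhood of
\[
\{\zeta\,(1,\varphi(\theta)):R^{-1}\le|\zeta|\lesssim r^{-1}\}.
\]
A given frequency lies in this neighbourhood only for $\varphi(\theta)$ in an interval of length $\lesssim R\le\delta^{h-\rho}$. By (i), Cauchy--Schwarz in $\theta$, and Plancherel,
\[
\|G\|_{L^2(\R^2)}^2\le\delta^{\Delta-o(1)}Nr.
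\]

Put $D:=F(w+he_{k+1})-F(v)$, and let $\lambda'$ be the image of $\lambda$ under $(X,Y)$. Every point of $P_0$ lies in some $Z_\theta$. So (ii), with $h_1=h_2=h$, shows that every disc of radius $r$ has $\lambda'$ measure at most $\delta^{D-o(1)}$. Since $\widehat G$ is supported in a disc of radius $\lesssim r^{-1}$, we conclude that
\[
\delta^{o(1)}\le\int|G|^2\,d\lambda'\le\delta^{D-o(1)}r^{-2}\|G\|_2^2\le\delta^{D-h+\Delta-H-o(1)}.
\]
Thus $D-H\le h-\Delta$, which is (b).
\end{proof}

We now pass to an infinitesimal form of Lemma \ref{planar}.

\begin{definition}
Let $S=\{i,i+1,\dots,j\}\subset\{0,\dots,n-1\}$, with $i<j$. A $\tau$-admissible point $u$ is an \emph{$(S,\tau)$-wall} if $g_l(u)=\tau$ for $i\le l<j$, and the adjacent gaps $g_{i-1}(u)$ and $g_j(u)$ lie in $(0,\tau)$.

A \emph{split tangent} of a Lipschitz function $\Phi$ at $u$, in the variables $S$, is a locally uniform limit of the functions
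\[
y\mapsto\epsilon^{-1}\big(\Phi(u+\epsilon y)-\Phi(u)\big),\qquad y\in\R^S,
\]
along some sequence $\epsilon\searrow0$, which has the form $\sum_{l\in S}f_l(y_l)$ with $f_l(0)=0$.
\end{definition}

\begin{lemma}\label{split}
Let $\Phi\colon\R^{d+1}\to\R$ satisfy \textup{(F1)--(F2)}. For almost every $(r,\tau)\in\R^2$, the function $\Phi$ has a split tangent, in all its variables, at the point
\[
(r+d\tau,\ r+(d-1)\tau,\ \dots,\ r+\tau,\ r).
\]
\end{lemma}

The proof is given in Appendix \ref{appendixA}. The two bounds in Theorem \ref{main} are exchanged by the following symmetry. For $u\in\R^n$, define $u^*$ by $u^*_l:=1-u_{n-1-l}$, and put
\[
F^*(u):=F(u^*)+\sum_lu_l.
\]
Then $F^*$ also satisfies (F1)--(F2).

\begin{lemma}\label{chain}
Let $\Phi\in\{F,F^*\}$. Let $u$ be an $(S,\tau)$-wall, assume that $\beta:=b'(\tau)$ exists, and let $\sum_{l\in S}f_l$ be a split tangent of $\Phi$ at $u$. If $k,k+1\in S$ and $f_{k+1}(y)>0$ for all $y>0$, then $f_k(y)\ge\beta y$ for all $y>0$.
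\end{lemma}

\begin{proof}
Fix $0<y'<y$, and put $h=\epsilon y$ and $\rho=\epsilon y'$, where $\epsilon$ runs through the sequence defining the tangent. Then $\Delta=\epsilon(\beta(y-y')+o(1))$ as $\epsilon\to0$.

Suppose first that $\Phi=F$. For small $\epsilon$, the point
\[
v=u+h\sum_{l\in S,\,l\ge k+2}e_l
\]
satisfies the hypotheses of Lemma \ref{planar}. Moreover,
\[
\epsilon^{-1}\big(F(w+\rho e_{k+1})-F(w)\big)\to f_{k+1}(y')>0\quad\text{and}\quad\epsilon^{-1}\big(F(w)-F(v)\big)\to f_k(y).
\]
Part (a) gives $f_k(y)\ge\beta(y-y')$, and we let $y'\to0$.

The map $u\mapsto u^*$ reverses the order of the gaps, so it takes walls to walls. Split tangents $\sum f_l$ of $F$ at $u$ correspond to split tangents of $F^*$ at $u^*$, with components $f^*_{n-1-l}(y)=y+f_l(-y)$. The claim for $F^*$ is therefore equivalent to the following claim for $F$: if $-f_k(-y)<y$ for all $y>0$, then $-f_{k+1}(-y)\le(1-\beta)y$ for all $y>0$. To prove it, take
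\[
v=u-h\sum_{l\in S,\,l\le k+1}e_l,
\]
which again satisfies the hypotheses of Lemma \ref{planar} for small $\epsilon$. This time
\[
\epsilon^{-1}\big(F(w)-F(w-\rho e_k)\big)\to-f_k(-y')<y'
\]
and
\[
\epsilon^{-1}\big(F(w+he_{k+1})-F(w)\big)\to-f_{k+1}(-y).
\]
Part (b) gives $-f_{k+1}(-y)\le y-\beta(y-y')$, and we let $y'\to0$.
\end{proof}

The following estimate is the core of the proof.

\begin{prop}\label{path}
Let $\Phi\in\{F,F^*\}$. For every $1\le m<n$,
\[
\Phi(\cc_m)\ge\min_{0\le y\le1}\big[\Phi(y\one)+mt(1-y)\big].
\]
\end{prop}

\begin{proof}
Fix $\kappa>0$. Choose $p\in\R^n$ to minimise $\Phi(p)-\kappa\sum_{l\ge m}p_l$ under the constraints
\[
1=p_0=\dots=p_{m-1}\ge p_m\ge\dots\ge p_{n-1}\ge0.
\]
Comparison with $\cc_m$ gives $\Phi(\cc_m)\ge\Phi(p)-\kappa n$. Write $y:=p_{n-1}$. Since $\kappa$ is arbitrary, it suffices to show that
\begin{equation}\label{goal}
\Phi(p)-\Phi(y\one)\ge mt(1-y).
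\end{equation}

Define a path $u(\tau)$, $\tau\in[0,1]$, by
\[
u_l(\tau):=\min_{j\ge l}\,\big(p_j+(j-l)\tau\big).
\]
Then $u(0)=y\one$ and $u(1)=p$. Each coordinate $u_l$ is non-decreasing, concave and piecewise linear. Since $u_l=\min\{p_l,u_{l+1}+\tau\}$ for $l<n-1$, the point $u(\tau)$ is $\tau$-admissible. The function
\[
W(\tau):=\sum_{l<m}u_l'(\tau)
\]
is non-negative and non-increasing, and $\int_0^1W=m(1-y)$. We claim that
\begin{equation}\label{gain}
\Phi(u(1))-\Phi(u(0))\ge\int_0^1W(\tau)\,b'(\tau)\,d\tau.
\end{equation}
This implies \eqref{goal}. Indeed, $W$ is almost everywhere a non-negative combination of indicator functions of intervals $[0,\tau]$, and $\int_0^\tau b'=b(\tau)\ge t\tau$ by (F4).

Remove finitely many points from $[0,1]$, including the endpoints, so that on each remaining open interval the following objects are constant: the unique index $j\ge m$ minimising $p_j+j\tau$, and the set of indices $l<m$ with $u_l(\tau)<1$. By continuity, it suffices to prove the analogue of \eqref{gain} on each compact subinterval $[\tau_1,\tau_2]$ of such an interval.

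If $u_l=1$ there for all $l<m$, then $W=0$, and the claim follows from (F1). Otherwise, the indices $l<m$ with $u_l<1$ form a set $\{i,\dots,m-1\}$. Put $S:=\{i,\dots,j\}$. On $[\tau_1,\tau_2]$ we have
\begin{equation}\label{block}
u_l(\tau)=p_j+(j-l)\tau\quad\text{for }l\in S,\qquad u_l(\tau)<p_l\quad\text{for }l\in S\setminus\{j\}.
\end{equation}
In particular, $W=\sum_{l=i}^{m-1}(j-l)$.

By \eqref{block}, $p_j<p_{j-1}$. So $p+re_j$ is a competitor in the minimisation for small $r>0$, and hence $\Phi(p+re_j)-\Phi(p)\ge\kappa r$. It follows that the set
\[
\mathcal R:=\Big\{r>0:\frac{d}{dr}\Phi(p+re_j)\text{ exists and is positive}\Big\}
\]
has positive measure in every interval $(0,r_0)$.

Define $v(r,\tau)\in\R^n$ by
\[
v_l(r,\tau):=\begin{cases}u_l(\tau)+r,&l\in S,\\ u_l(\tau_1),&l\notin S.\end{cases}
\]
Let $r>0$ be small, and let $\tau_1+r<\tau\le\tau_2$. Then $v=v(r,\tau)$ is an $(S,\tau)$-wall. To see this, note that the adjacent gaps are
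\[
g_{i-1}(v)=1-u_i(\tau)-r\in(0,\tau)\quad\text{and}\quad g_j(v)=g_j(u(\tau_1))+r\in(0,\tau),
\]
while the remaining gaps outside $S$ are those of $u(\tau_1)$.

By \eqref{block}, we also have $v\le p+re_j$, with equality in the $j$th coordinate. Applying (F2) to $v+\rho e_j$ and $p+re_j$ yields
\begin{equation}\label{dimin}
\Phi(v+\rho e_j)-\Phi(v)\ge\Phi(p+(r+\rho)e_j)-\Phi(p+re_j),\qquad\rho>0.
\end{equation}

Apply Lemma \ref{split} to $\Phi$ as a function of the variables in $S$, with the others frozen at $u_l(\tau_1)$. By Fubini's theorem, for almost every small $r\in\mathcal R$ and almost every $\tau\in(\tau_1+r,\tau_2)$, the derivatives $\beta=b'(\tau)$ and $\partial_\tau\Phi(v(r,\tau))$ exist, and $\Phi$ has a split tangent $\sum_{l\in S}f_l$ at $v(r,\tau)$.

By \eqref{dimin}, the function $f_j$ is positive on $(0,\infty)$. If $\beta>0$, we may apply Lemma \ref{chain} successively with $k=j-1,j-2,\dots,i$. We obtain $f_l(z)\ge\beta z$ for all $z>0$ and $i\le l<j$. If $\beta=0$, the same inequality holds by (F1). Therefore
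\[
\partial_\tau\Phi(v(r,\tau))=\sum_{l\in S}f_l(j-l)\ge\beta\sum_{l=i}^{j-1}(j-l)\ge W(\tau)\,b'(\tau).
\]
Integrate over $\tau\in(\tau_1+r,\tau_2)$, and let $r\to0$ through the permitted values. Since $v(0,\tau_1)=u(\tau_1)$ and $v(0,\tau_2)\le u(\tau_2)$, we find
\[
\Phi(u(\tau_2))-\Phi(u(\tau_1))\ge\int_{\tau_1}^{\tau_2}W(\tau)\,b'(\tau)\,d\tau.
\]
This proves \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mainLemma}]
By (F3) and Proposition \ref{path} applied to $F$,
\[
\sigma\ge F(\cc_m)\ge\min_{0\le y\le1}\,[ay+mt(1-y)]=\min\{a,mt\}.
\]
Next, apply the proposition to $F^*$, with $q$ in place of $m$. Note that $\cc_q^*=\cc_m$, and that $F^*(y\one)\ge a(1-y)+ny$ for $y\in[0,1]$. Hence
\[
\sigma+q\ge F(\cc_m)+q=F^*(\cc_q)\ge\min_{0\le y\le1}\,[(a+qt)(1-y)+ny]=\min\{a+qt,n\}.
\]
Together, these two inequalities contradict \eqref{range}.
\end{proof}

\subsection{From multiplicities to exceptional sets}

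\begin{lemma}\label{toDim}
Let $\mu$ be as in Lemma \ref{mainLemma}, and let $\sigma>0$ and $t\in(0,1]$ satisfy \eqref{range}. Then
\[
\Hd\{\theta\in I:\Hd\pi_\theta(\spt\mu)<\sigma\}\le t.
\]
\end{lemma}

\begin{proof}
Let $E$ be the Borel set of those $\theta$ for which $\mu$ almost every $x$ satisfies $M_\delta(\theta,x)\ge\delta^\sigma$ for infinitely many $\delta\in\{2^{-1},2^{-2},\dots\}$. If $\Hd\pi_\theta(\spt\mu)<\sigma$, then the lower local dimension of $\pi_\theta\mu$ is smaller than $\sigma$ almost everywhere, and so $\theta\in E$.

Suppose that $\Hd E>t$. By Frostman's lemma, $E$ carries a probability measure $\nu$ satisfying \eqref{frost}. By Lemma \ref{mainLemma} and the Borel--Cantelli lemma, $\nu\times\mu$ almost every pair $(\theta,x)$ satisfies $M_\delta(\theta,x)\ge\delta^\sigma$ for only finitely many dyadic $\delta$. This contradicts the definition of $E$.
\end{proof}

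\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $s>0$ and that the claimed bound is smaller than $1$. Let $t\le1$ be any number exceeding this bound, and let $0<\sigma<s$. Then $mt>s$, or $\Hd A-q(1-t)>s$. In either case, \eqref{range} holds for all $a<\Hd A$ close enough to $\Hd A$.

By Frostman's lemma, a compact subset of $A$ of small diameter supports a probability measure $\mu$ with $\mu(B(x,r))\lesssim r^a$. Lemma \ref{toDim} gives $\Hd\{\theta:\Hd\pi_\theta(A)<\sigma\}\le t$. Finally, let $\sigma\nearrow s$ along a sequence, and let $t$ decrease to the claimed bound.
\end{proof}

\section{Examples}

In this section $\gamma$ is the moment curve. Thus $\xi_k(\theta,x)$ is the $k$th derivative at $\theta$ of the polynomial with coefficients $x_0,\dots,x_{n-1}$. Write $\langle y\rangle:=\min\{1,\max\{0,y\}\}$.

\begin{prop}\label{example}
Let $0<t<1$, $T>0$ and $\alpha,c\in\R$. Put
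\[
\ell:=tT,\qquad a_k:=\langle\alpha-k\ell\rangle,\qquad u_k:=\langle c-kT\rangle.
\]
There are compact sets $A\subset\R^n$ and $\Theta\subset[0,1]$ with $\Hd A=\sum_{k<n}a_k$ and $\Hd\Theta=t$ such that
\begin{equation}\label{exBound}
\Hd\pi_\theta(A)\le\sum_{k<n}\min\{a_k,u_k\}+\sum_{k<m}(1-u_k),\qquad\theta\in\Theta.
\end{equation}
\end{prop}

\begin{proof}
Choose integers $L_1<L_2<\cdots$, with $L_1$ large and $L_{i+1}/L_i\to\infty$ rapidly. Put $\ell_i:=\lfloor\ell L_i\rfloor$ and $\alpha_i:=\lfloor\alpha L_i\rfloor$.

Let $\Theta$ consist of the numbers in $[0,1]$ which have a binary expansion vanishing at all positions in $\bigcup_i(\ell_i,TL_i]$. If $a_k=0$, let $A_k:=\{0\}$. Otherwise, let $A_k$ consist of the numbers in $[0,1]$ which have a binary expansion vanishing at all positions in $\bigcup_i(\alpha_i-k\ell_i,L_i]$. Put $A:=A_0\times\dots\times A_{n-1}$.

The Hausdorff dimension of a set defined by such digit restrictions is the lower limit of the average number of free digits per position. (The upper bound follows by covering, and the lower bound from the mass distribution principle.) For $\Theta$, the lower limit is attained along the positions $TL_i$, and equals $\ell/T=t$. For $A$, it is attained along the positions $L_i$, and equals $\sum_ka_k$.

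Fix $\theta\in\Theta$ and $\delta=2^{-L_i}$. There is $\theta_0\in2^{-\ell_i}\Z\cap[0,1]$ with $|\theta-\theta_0|\lesssim\delta^T$. Every $x\in A$ lies within $O(\delta)$ of a point $\bar x$ such that $\bar x_j\in2^{-(\alpha_i-j\ell_i)}\Z$ for all $j$, and $\bar x_j=0$ whenever $a_j=0$. Consequently,
\[
\xi_k(\theta_0,\bar x)=\sum_{j\ge k}\frac{j!}{(j-k)!}\,\bar x_j\,\theta_0^{j-k}\in2^{-(\alpha_i-k\ell_i)}\Z,
\]
and this number vanishes if $a_k=0$.

It follows that $\xi_k(\theta_0,A)$ can be covered by $\lesssim\delta^{-a_k}$ intervals of length $\delta$, and hence by $\lesssim\delta^{-\min\{a_k,u_k\}}$ intervals of length $\delta^{u_k}$. So $A$ can be covered by $\lesssim\prod_k\delta^{-\min\{a_k,u_k\}}$ translates of $K_{\theta_0}(u)$.

Since $u$ is $T$-admissible, Lemma \ref{geo} gives $K_{\theta_0}(u)\subset CK_\theta(u)$. The image of $CK_\theta(u)$ under $\pi_\theta$ can be covered by $\lesssim\prod_{k<m}\delta^{u_k-1}$ balls of radius $\delta$. Letting $i\to\infty$ proves \eqref{exBound}.
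\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The upper bounds are the case $s=\min\{a,m\}$ of Theorem \ref{main}. For the lower bounds we apply Proposition \ref{example}, always choosing $\alpha$ so that $\sum_ka_k=a$.

Suppose first that $a\le m$ and $n\ge2m-1$, and let $0<t<a/(2m-1)$. Put
\[
d:=\min\{m,q\}\in\{m-1,m\},\qquad T:=\frac1d,\qquad N:=m-1+d\le n-1,\qquad c:=\frac Nd.
\]
Then $u_k=1$ for $k<m$, and $u_N=0$. If $a_N=0$, then $\alpha\le N\ell$, and so
\[
a\le\sum_{k=0}^N(N-k)\ell=\frac{N(N+1)}{2d}\,t=(2m-1)t<a,
\]
which is impossible. Thus $a_N>0$, and \eqref{exBound} gives $\Hd\pi_\theta(A)\le a-a_N<a$ for all $\theta\in\Theta$.

Next, suppose that $a\ge m$ and $n\le2m+1$, and let $0<t<(n-a)/(2q-1)$. Now $d:=\min\{m,q\}\in\{q-1,q\}$. Put $T:=1/d$ and $c:=m/d$. Then $u_k=0$ for $k\ge m$, and $u_{m-d}=1$. If $a_{m-d}=1$, then $\alpha\ge1+(m-d)\ell$, and so
\[
n-a=\sum_k(1-a_k)\le\sum_{j=0}^{q+d-1}j\ell=(2q-1)t<n-a,
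\]
which is impossible. Thus $a_{m-d}<1$, and \eqref{exBound} gives $\Hd\pi_\theta(A)\le m-1+a_{m-d}<m$ for all $\theta\in\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{drop}]
Take $T:=1/(m\sqrt{2t})$, so that $\ell=\sqrt{2t}/(2m)<1/(2m)$. Write $z:=k-m+\tfrac12$, which ranges over $\pm\tfrac12,\dots,\pm(m-\tfrac12)$. Choose $\alpha$ and $c$ so that
\[
a_k=\tfrac12-z\ell\quad\text{and}\quad u_k=\langle\tfrac12-zT\rangle.
\]
Then $\sum_ka_k=m$. In \eqref{exBound}, an index with $z>0$ contributes at most $(\tfrac12-zT)_+$. An index with $z<0$ contributes at most
\[
a_k+1-u_k=\tfrac12+|z|\ell+(\tfrac12-|z|T)_+.
\]
By convexity, $\sum_{z>0}(\tfrac12-zT)_+\le\int_0^\infty(\tfrac12-zT)_+\,dz=1/(8T)$. Therefore
\[
\Hd\pi_\theta(A)\le\frac m2+\frac{\ell m^2}{2}+\frac1{4T}=\frac{1+\sqrt{2t}}{2}\,m,\qquad\theta\in\Theta.\qedhere
\]
\end{proof}

\appendix

\section{Existence of split tangents}\label{appendixA}

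\begin{proof}[Proof of Lemma \ref{split}]
Write $U=U(r,\tau):=(r+(d-l)\tau)_{l=0}^d$, and fix a square $\Omega\subset\R^2$. For $0<h<1$ and $i\ne l$, put
\[
D_i^h(y):=\Phi(y+he_i)-\Phi(y)\quad\text{and}\quad Q_{il}^h(y):=D_i^h(y)-D_i^h(y+he_l).
\]
By (F1)--(F2), we have $0\le D_i^h\le h$ and $Q_{il}^h=Q_{li}^h\ge0$. We claim that
\begin{equation}\label{mixed}
\sup_{z\in\R^{d+1}}\int_\Omega Q_{il}^h(U(r,\tau)+z)\,dr\,d\tau\lesssim h^2,\qquad i\ne l.
\end{equation}

We argue by induction on $i$. By symmetry and the induction hypothesis, \eqref{mixed} is known for the pairs $(i,l)$ with $l<i$; there are no such pairs when $i=0$. Consider the integer vector
\[
w:=(l-i)_{l=0}^d=U(d-i,-1).
\]
Translating $U$ by $hw$ amounts to translating $\Omega$ by a vector of length $O(h)$. Since $0\le D_i^h\le h$, it follows that
\begin{equation}\label{transl}
\Big|\int_\Omega\big[D_i^h(U+z)-D_i^h(U+z+hw)\big]\,dr\,d\tau\Big|\lesssim h^2,
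\end{equation}
uniformly in $z$.

Now move from $U+z$ to $U+z+hw$ in coordinate steps of length $h$. The steps are positive in the directions $l>i$, and negative in the directions $l<i$. So the integrand in \eqref{transl} is a sum of boundedly many translates of the functions $Q_{il}^h$. They carry a plus sign if $l>i$ and a minus sign if $l<i$, and every $l>i$ occurs. The terms with a minus sign have integrals $\lesssim h^2$ by the induction hypothesis. All the other terms are non-negative, so each of them also has integral $\lesssim h^2$. As $z$ was arbitrary, \eqref{mixed} follows.

Fix $y\in\R^{d+1}\setminus\{0\}$, and consider the defect
\[
R_\epsilon(y):=\Phi(U+\epsilon y)-\Phi(U)-\sum_l\big[\Phi(U+\epsilon y_le_l)-\Phi(U)\big].
\]
It is a sum of boundedly many mixed second differences of $\Phi$, taken over coordinate rectangles with sides at most $h:=\epsilon|y|$. By (F2), the absolute value of such a difference increases when the rectangle is enlarged. So each of them is bounded by some $Q_{il}^h(U+z)$, with $z$ independent of $(r,\tau)$. By \eqref{mixed}, $R_\epsilon(y)/\epsilon\to0$ in $L^1(\Omega)$ as $\epsilon\to0$.

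A diagonal argument now gives a sequence $\epsilon\searrow0$ along which, for almost every $(r,\tau)\in\Omega$, we have $R_\epsilon(y)/\epsilon\to0$ for all rational $y$. Fix such a pair $(r,\tau)$. The functions $y\mapsto(\Phi(U+\epsilon y)-\Phi(U))/\epsilon$ are uniformly Lipschitz, so a subsequence converges locally uniformly to a function $f$. The limit satisfies $f(y)=\sum_lf(y_le_l)$ for rational $y$, and hence for all $y$. Thus $f$ is a split tangent.
\end{proof}

\end{document}
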